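# CSPs with Few Alien Constraints: Exact Thresholds for Finite-Domain and Temporal Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** An instance of $\mathrm{CSP}_{\le k}(\mathcal A\cup\mathcal B)$ may contain any number of constraints over a base language $\mathcal A$, but at most $k$ over an *alien* language $\mathcal B$. Jonsson, Lagerkvist and Osipov proved an FPT versus pNP dichotomy over finite domains, and determined the complexity for each individual $k$ for Boolean and equality languages. We determine it for each $k$ whenever $\mathcal A$ has a finite domain or is a first-order reduct of $(\mathbb Q;<)$, with $\mathcal B$ arbitrary. The problem is in P or NP-complete according to an explicit algebraic criterion. We also obtain an FPT versus pNP dichotomy for temporal languages, bounds on the number of alien constraints needed for hardness, and P versus coNP-complete dichotomies for redundancy, implication and equivalence in both settings. The main technical step is a classification of temporal CSPs with constants.

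## 1 Introduction

In the *constraint satisfaction problem* $\mathrm{CSP}(\mathcal A)$, one must decide whether constraints built from the relations of a fixed language $\mathcal A$ can be satisfied simultaneously. The problem is in P or NP-complete for every language over a finite domain [10, 19]. The same holds for *temporal* languages, whose relations are first-order definable in $(\mathbb Q;<)$ [6]. These theorems do not address instances that come from a tractable language except for a handful of constraints. How many exceptions can be tolerated?

Jonsson, Lagerkvist and Osipov [14] studied this question through the problem $\mathrm{CSP}_{\le k}(\mathcal A\cup\mathcal B)$, which allows at most $k$ constraints from a second language $\mathcal B$. Over a finite domain, they showed that it is either fixed-parameter tractable in $k$ or NP-hard for *some* $k$. They determined the complexity for *each* $k$ in two cases: Boolean languages, and equality languages (which are particular temporal languages). They asked for the exact borderline over all finite domains, and proposed temporal languages as the next infinite-domain case. We settle both questions with one criterion.

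> **Main result (Theorems 10 and 24).** Let $\mathcal A$ be a finite-domain or temporal language. There is an explicit set $\mathrm{Safe}(\mathcal A)$ of endomorphisms of $\mathcal A$ such that the following holds for every language $\mathcal B$ over the same domain and every $k\ge0$. If for all $j\le k$, all $R_1,\dots,R_j\in\mathcal B$ and all $t_1\in R_1,\dots,t_j\in R_j$ some $u\in\mathrm{Safe}(\mathcal A)$ has $u(t_i)\in R_i$ for every $i$, then $\mathrm{CSP}_{\le k}(\mathcal A\cup\mathcal B)$ is in P. Otherwise it is NP-complete.

Section 3 recalls why the case $k=1$ governs the redundancy, implication and equivalence problems. These were previously classified for Boolean languages [9, 18] and equality languages [14]. Section 4 reduces the alien problem, for each $k$, to finitely many expansions of $\mathcal A$ by constants. The reduction adapts a known way of handling finite unions of CSPs, which goes back to Feder and Vardi [13] and was used for templates with marked elements by Bienvenu et al. [2].

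Section 5 treats finite domains, where the criterion follows quickly from this reduction and the CSP dichotomy theorem. We also show that the largest finite threshold for hardness over a $d$-element domain is $d^{(1-o(1))d}$.

Most of the work lies in Section 6, where we classify temporal languages expanded by constants. The temporal dichotomy of Bodirsky and Kára [6] does not cover these expansions: a language may be trivially tractable because of a constant solution, which the added constants destroy. For equality languages the expansions were classified by Osipov and Wahlström [16], building on [4]. A general theory of mixed finite and temporal templates is not available either. Bodirsky and Grzywaczyk [5] recently classified a class of them with respect to fixed-point logic, leaving P versus NP-hardness open.

Our classification shows that, for temporal $\mathcal A$, the complexity depends on $\mathcal A$ only through one number and one bit. If $\mathcal B$ is also temporal and $\mathcal A$ has arity at most $r$, the problem is either FPT or NP-complete with $\binom r2$ alien constraints, and this bound is tight. We also describe explicitly the temporal languages with a tractable redundancy problem. Such a description was left open in [14] even for equality languages.

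Section 7 lists remaining questions. A star $(\star)$ indicates that a proof is given in the appendix.

## 2 Preliminaries

We assume $\mathrm P\ne\mathrm{NP}$. Reductions are polynomial-time many-one reductions. A *language* is a finite set of relations of positive arity over a finite or countable domain $D$. An instance $(V,C)$ of $\mathrm{CSP}(\mathcal A)$ consists of variables and of constraints $R(\mathbf x)$ with $R\in\mathcal A$. A *solution* is a map $V\to D$ satisfying all constraints. Throughout, $\mathcal A$ and $\mathcal B$ have the same domain.

> $\mathrm{CSP}_{\le k}(\mathcal A\cup\mathcal B)$
>
> **Instance:** A set of *base* constraints over $\mathcal A$ and at most $k$ *alien* constraints over $\mathcal B$.
>
> **Question:** Do the constraints have a common solution?

We write $\mathrm{CSP}_{\le}(\mathcal A\cup\mathcal B)$ when $k$ is part of the input and serves as the parameter. This problem is *FPT* if it can be solved in time $f(k)n^{O(1)}$ for a computable $f$. It is *pNP-hard* if it is NP-hard for some fixed $k$. The least such $k$ is the *threshold* $\tau(\mathcal A,\mathcal B)$, which is $\infty$ if there is none.

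Operations act on tuples coordinatewise. A *fact* of $\mathcal B$ is a pair $(R,t)$ with $t\in R\in\mathcal B$, and a map $u$ *respects* it if $u(t)\in R$. A set $T$ of maps is *$k$-compatible* with $\mathcal B$ if, for every set of at most $k$ facts of $\mathcal B$, some member of $T$ respects all of them. In particular, such a $T$ is nonempty.

The number of distinct entries of a tuple $t$ is $\|t\|$. The language $\mathcal A^+_t$ is $\mathcal A$ together with the singleton relations $\{t_i\}$. The restriction of $\mathcal A$ to a set $U\subseteq D$ is $\mathcal A[U]$.

A *polymorphism* of $\mathcal A$ is an operation preserving all its relations, and an *endomorphism* is a unary polymorphism. The *diagonal* of an operation $f$ is the map $x\mapsto f(x,\dots,x)$, and $f$ is *idempotent* if its diagonal is the identity. An operation of arity $p\ge2$ is *cyclic* if $f(x_1,\dots,x_p)=f(x_2,\dots,x_p,x_1)$.

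We call $\mathcal A$ *$\omega$-categorical* if its automorphism group has finitely many orbits on $n$-tuples for each $n$. This includes finite-domain and temporal languages, and is preserved by adding singleton relations. A *pp-definition* uses atoms, equality, conjunction and existential quantification. A constraint over a pp-definable relation can be replaced by its definition, with equalities removed by identifying variables.

**Theorem 1** ([8]; see also [3]). *If $\mathcal A$ is $\omega$-categorical, then every nonempty relation preserved by all polymorphisms of $\mathcal A$ is pp-definable in $\mathcal A$.*

**Theorem 2** ([1, 10, 11, 19]). *Let $\mathcal A$ have a finite domain $D$, and let $p>|D|$ be prime. If $\mathcal A$ has a cyclic polymorphism of arity $p$, then $\mathrm{CSP}(\mathcal A)$ is in P. Otherwise it is NP-complete.*

**Theorem 3** ([17]). *A Boolean language with an idempotent cyclic polymorphism is preserved by $\wedge$, by $\vee$, by the majority operation, or by $x\oplus y\oplus z$.*

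An *order automorphism* is an increasing bijection of $\mathbb Q$, and *monotone* means weakly increasing. Membership of a tuple in a temporal relation depends only on its order type.

Bodirsky and Kára identified eight binary operations on $\mathbb Q$, namely $\min$, $\mathrm{mi}$, $\mathrm{mx}$, $\mathrm{ll}$ and their duals. We call a temporal language *order-tractable* if one of them preserves it. We need only two properties of these operations: they all preserve $<$, and $\min$ and $\max$ are among them.

**Theorem 4** ([6]). *If a temporal language is order-tractable or has a constant endomorphism, then its CSP is in P. Otherwise its CSP is NP-complete.*

Thus $\mathrm{CSP}(\mathcal A\cup\{<\})$ is in P if $\mathcal A$ is order-tractable, and NP-complete otherwise. The *cyclic order* on $\mathbb Q$ consists of the triples $(x,y,z)$ with $x<y<z$, $y<z<x$ or $z<x<y$.

**Theorem 5** (Cameron [12]). *If a temporal language is not preserved by all permutations of $\mathbb Q$, then each of its automorphisms preserves or reverses the cyclic order.*

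## 3 Applications of Alien Constraints

We consider three problems about instances of $\mathrm{CSP}(\mathcal A)$.

- $\mathrm{Redundant}(\mathcal A)$: given $(V,C)$ and $c\in C$, does deleting $c$ leave the solution set unchanged?
- $\mathrm{Impl}(\mathcal A)$: is every solution of $(V,C_1)$ a solution of $(V,C_2)$?
- $\mathrm{Equiv}(\mathcal A)$: do $(V,C_1)$ and $(V,C_2)$ have the same solutions?

Let $\bar{\mathcal A}$ consist of the complements $\bar R$ of the relations $R\in\mathcal A$. The following connection is from [14, Section 3.1]. We give it in a form that yields many-one completeness.

**Lemma 6** $(\star)$. *If $\mathrm{CSP}_{\le1}(\mathcal A\cup\bar{\mathcal A})$ is in P, then so are the three problems above. If it is NP-complete, then all three are coNP-complete.*

## 4 General Tools for Alien Constraints

In this section $\mathcal A$ is $\omega$-categorical and $\mathcal B$ is arbitrary. Write $s\preceq t$ if $t=e(s)$ for some endomorphism $e$ of $\mathcal A$. This is a preorder, and it has finitely many equivalence classes on the tuples of each length.

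A member $t$ of a set $\Pi$ of tuples is *maximal* in $\Pi$ if $t\preceq t'\in\Pi$ implies $t'\preceq t$. Every member of $\Pi$ lies below a maximal one. A tuple is *$k$-critical* if it is maximal in a product $\Pi=R_1\times\dots\times R_j$, where $j\le k$ and $R_1,\dots,R_j\in\mathcal B$. We view the members of $\Pi$ as concatenated tuples. Taking $j=0$ shows that the empty tuple is always critical.

**Lemma 7.** *For every nonempty tuple $t$, the relation ${\uparrow}t=\{s: t\preceq s\}$ is pp-definable in $\mathcal A$.*

*Proof.* If $f$ is a polymorphism and $e_1,\dots,e_q$ are endomorphisms, then $x\mapsto f(e_1(x),\dots,e_q(x))$ is an endomorphism. So $f$ preserves ${\uparrow}t$, and Theorem 1 applies. ∎

**Theorem 8.** *Fix $k\ge0$.*

1. *For every $k$-critical tuple $t$, $\mathrm{CSP}(\mathcal A_t^+)$ reduces to $\mathrm{CSP}_{\le k}(\mathcal A\cup\mathcal B)$.*
2. *If $\mathrm{CSP}(\mathcal A_t^+)$ is in P for every $k$-critical $t$, then $\mathrm{CSP}_{\le k}(\mathcal A\cup\mathcal B)$ is in P. The same holds with NP in place of P.*

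*Proof.* (1) The claim is trivial for the empty tuple. Let $t=(t_1,\dots,t_\ell)$ be maximal in the product $\Pi$, and let $I$ be an instance of $\mathrm{CSP}(\mathcal A_t^+)$. Introduce fresh variables $\mathbf x=(x_1,\dots,x_\ell)$, and replace each singleton constraint $v=t_i$ by $v=x_i$. Add the pp-definition of $\mathbf x\in{\uparrow}t$, and the at most $k$ alien constraints expressing $\mathbf x\in\Pi$. Removing equalities creates no further alien constraints.

A solution of $I$ extends to the new instance by $\mathbf x\mapsto t$. Conversely, let $h$ solve the new instance. Then $t\preceq h(\mathbf x)\in\Pi$, so by maximality some endomorphism $e$ maps $h(\mathbf x)$ to $t$. Hence $e\circ h$ solves $I$.

(2) There are finitely many products of at most $k$ relations of $\mathcal B$. For each, fix one representative of every equivalence class of its maximal tuples. These finitely many tuples are built into the algorithm.

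The alien constraints of an instance say that some tuple $\mathbf x$ of variables lies in one such product $\Pi$. We accept if, for some representative $t$ of $\Pi$, the base constraints have a solution with $\mathbf x=t$. Each test is an instance of $\mathrm{CSP}(\mathcal A_t^+)$. An accepted instance is satisfiable. Conversely, if $h$ is a solution, then $e(h(\mathbf x))$ is a representative for some endomorphism $e$, and $e\circ h$ passes the corresponding test. ∎

**Corollary 9.** *If every expansion of $\mathcal A$ by finitely many singleton relations has a CSP that is in P or NP-complete, then $\mathrm{CSP}_{\le k}(\mathcal A\cup\mathcal B)$ is in P or NP-complete for all $\mathcal B$ and $k$.*

For example, the corollary applies to all first-order reducts of structures with only unary predicates. That class is closed under adding singletons, and it has a CSP dichotomy by [7] and Theorem 2.

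## 5 Finite-Domain Languages

Let $|D|=d$, and let $p$ be the least prime greater than $d$. We define $\mathrm{Safe}(\mathcal A)$ as the set of diagonals of the $p$-ary cyclic polymorphisms of $\mathcal A$, and call its members *safe*. Neither language is assumed to be a core.

### 5.1 A Dichotomy for Every Number of Alien Constraints

**Theorem 10.** *Let $\mathcal A$ and $\mathcal B$ have a finite domain, and let $k\ge0$. If $\mathrm{Safe}(\mathcal A)$ is $k$-compatible with $\mathcal B$, then $\mathrm{CSP}_{\le k}(\mathcal A\cup\mathcal B)$ is in P. Otherwise it is NP-complete.*

*Proof.* Assume compatibility, and let $t$ be maximal in a product $\Pi$ of at most $k$ relations of $\mathcal B$. The blocks of $t$ give at most $k$ facts, so some $p$-ary cyclic polymorphism $f$ has $f(t,\dots,t)\in\Pi$. By maximality, some endomorphism $e$ maps $f(t,\dots,t)$ back to $t$. Then $e\circ f$ is a cyclic polymorphism of $\mathcal A_t^+$. Theorems 2 and 8(2) give tractability.

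Now suppose that no safe map respects a certain set of at most $k$ facts. Concatenate their tuples into a tuple $s$ in the corresponding product $\Pi$. Let $t=e(s)$ be maximal in $\Pi$, where $e$ is an endomorphism. If $\mathcal A_t^+$ had a $p$-ary cyclic polymorphism $f$, then $f(e(x_1),\dots,e(x_p))$ would be a cyclic polymorphism of $\mathcal A$ whose diagonal maps $s$ to $t\in\Pi$. This is impossible, so Theorems 2 and 8(1) give NP-hardness. Membership in NP is clear. ∎

Combining this with Lemma 6 gives the following.

**Corollary 11.** *Let $\mathcal A$ have a finite domain. If for all $R\in\mathcal A$ and $t\in\bar R$ some safe map $u$ has $u(t)\in\bar R$, then $\mathrm{Redundant}(\mathcal A)$, $\mathrm{Impl}(\mathcal A)$ and $\mathrm{Equiv}(\mathcal A)$ are in P. Otherwise they are coNP-complete.*

### 5.2 The Size of the Threshold

The hardness proof in [14] uses a number of alien constraints that depends on the languages. Theorem 10 gives a bound that depends only on the domain.

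**Theorem 12.** *The threshold $\tau(\mathcal A,\mathcal B)$ is computable from $\mathcal A$ and $\mathcal B$. It is $\infty$ if some safe map is an endomorphism of $\mathcal B$, and at most $d^d-d!$ otherwise.*

*Proof.* There are finitely many facts and $p$-ary operations, so Theorem 10 gives computability. An endomorphism of $\mathcal B$ respects all facts, which proves the first alternative.

Suppose that no safe map is an endomorphism of $\mathcal B$. Safe maps are closed under taking positive powers, and the identity is not safe. So no permutation is safe. For each safe map, choose a fact that it does not respect. No safe map respects all of these at most $d^d-d!$ facts. ∎

For $d=2$ the bound is $2$, which is attained by the Boolean classification in [14]. For large $d$, the exponent is asymptotically optimal.

**Proposition 13** $(\star)$. *For all $a,b\ge2$ there are languages over a domain of size $a+b$ with threshold exactly $b^a$. Hence the largest finite threshold over a $d$-element domain is $d^{(1-o(1))d}$.*

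## 6 Infinite-Domain Languages

From now on $\mathcal A$ is temporal. Put $D_n=\{0,\dots,n-1\}$, and let $\mathcal A_n^+$ be $\mathcal A$ with the singletons $\{0\},\dots,\{n-1\}$. If $\|t\|=n$, then $\mathcal A_t^+$ is isomorphic to $\mathcal A_n^+$. By Theorem 8, we must therefore classify the problems $\mathrm{CSP}(\mathcal A_n^+)$.

Section 6.1 shows that such a problem can be tractable only if $\mathcal A$ is order-tractable or retracts onto a tractable finite language. Section 6.2 determines these retracts, and Section 6.3 derives the classification.

### 6.1 Temporal Languages with Constants

Fix $n\ge1$. The *gaps* are the $n+1$ open intervals that make up $\mathbb Q\setminus D_n$. The first lemma is a version with constants of the usual argument for finding a constant endomorphism [6].

**Lemma 14.** *Either $\mathcal A_n^+$ has an endomorphism with finite range, or there is a gap on which every endomorphism of $\mathcal A_n^+$ is injective.*

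*Proof.* Suppose that in every gap some two points are identified by an endomorphism of $\mathcal A_n^+$. Order automorphisms fixing $D_n$ act transitively on the increasing pairs of a gap. So *any* two points of the same gap are identified by some endomorphism.

Given a finite set $F\subseteq\mathbb Q$, choose an endomorphism $e$ of $\mathcal A_n^+$ minimising $|e(F)|$. Then $e(F)$ meets each gap at most once. After composing with an order automorphism fixing $D_n$, we may assume that $e(F)$ lies in
$$U=\{-\tfrac12,0,\tfrac12,\dots,n-1,n-\tfrac12\}.$$
Since $U$ is finite and does not depend on $F$, König's lemma gives an endomorphism with range in $U$. ∎

The next statement follows from the analysis of endomorphisms in [6]. A short direct proof is included for completeness.

**Lemma 15** $(\star)$. *An injective endomorphism of $\mathcal A$ agrees on each finite set with an automorphism of $\mathcal A$.*

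**Lemma 16.** *Suppose that $\mathcal A$ is not order-tractable, and that every endomorphism of $\mathcal A_n^+$ is injective on some fixed gap $J$. Then $\mathrm{CSP}(\mathcal A_n^+)$ is NP-hard.*

*Proof.* Fix an increasing bijection $\iota\colon\mathbb Q\to J$. In this proof ${\uparrow}$ refers to $\mathcal A_n^+$, so the relations ${\uparrow}t$ are pp-definable in $\mathcal A_n^+$ by Lemma 7.

*Case 1: $\mathcal A$ is preserved by all permutations.* Let $N={\uparrow}(\iota(0),\iota(1))$. Every pair in $N$ has distinct entries. Every permutation of $J$, extended by the identity, is an endomorphism of $\mathcal A_n^+$. So $N$ contains all pairs of distinct elements of $J$.

By Theorem 4, $\mathrm{CSP}(\mathcal A\cup\{\ne\})$ is NP-hard. Replace each constraint $x\ne y$ by $N(x,y)$. A solution of the new instance solves the old one, and a solution $h$ of the old instance gives the solution $\iota\circ h$ of the new one.

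*Case 2: $\mathcal A$ is not preserved by all permutations.* Let $O={\uparrow}(\iota(0),\dots,\iota(4))$. This relation contains all strictly increasing 5-tuples over $J$. For every endomorphism $e$ of $\mathcal A_n^+$, the map $e\circ\iota$ is an injective endomorphism of $\mathcal A$. By Lemma 15, every tuple in $O$ is therefore the image of $(0,1,2,3,4)$ under an automorphism of $\mathcal A$.

We reduce from the NP-hard problem $\mathrm{CSP}(\mathcal A\cup\{<\})$. Add three variables $z_0,z_1,z_2$, shared by the whole instance, and replace each constraint $x<y$ by $O(z_0,x,y,z_1,z_2)$. Given a solution of the old instance, put $z_0$ below all its values and $z_1<z_2$ above them. Composing with $\iota$ gives a solution of the new instance.

Conversely, let $h$ solve the new instance. We may assume that there is at least one $O$-constraint. Then some automorphism of $\mathcal A$ turns $h$ into an assignment $h'$ with $h'(z_0)<h'(z_1)<h'(z_2)$. This assignment still satisfies the $\mathcal A$-constraints. For each original constraint $x<y$, there is an automorphism $\gamma$ of $\mathcal A$ with
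$$h'(z_0,x,y,z_1,z_2)=\gamma(0,1,2,3,4).$$
Since $\gamma(0)<\gamma(3)<\gamma(4)$, Theorem 5 shows that $\gamma$ preserves the cyclic order. So the displayed tuple is a rotation of an increasing tuple. As $\gamma(0)<\gamma(3)$, its first four entries increase. Hence $h'(x)<h'(y)$. ∎

**Definition 17.** The language $\mathcal A$ has a *good retract of size $m$* if it has an endomorphism $\mathbb Q\to D_m$ fixing $D_m$ pointwise, and $\mathcal A[D_m]$ has an idempotent cyclic polymorphism.

**Lemma 18.** *If $\mathcal A_n^+$ has an endomorphism with finite range and $\mathrm{CSP}(\mathcal A_n^+)$ is not NP-hard, then $\mathcal A$ has a good retract of some size $m\ge n$.*

*Proof.* Choose an endomorphism $e$ of $\mathcal A_n^+$ with a smallest range $U$. Note that $D_n\subseteq U$. Every endomorphism $g$ of $\mathcal A_n^+[U]$ is a permutation, since $g\circ e$ has range $g(U)$. In particular, after replacing $e$ by a power, we may assume that $e$ fixes $U$ pointwise.

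The languages $\mathcal A_n^+$ and $\mathcal A_n^+[U]$ have the same satisfiable instances. By Theorem 2, the latter has a cyclic polymorphism. Its diagonal is a permutation, and composing with a power of the diagonal makes it idempotent. Finally, conjugate by an order automorphism mapping $U$ onto $D_{|U|}$. ∎

### 6.2 Finite Retracts

We call $\mathcal A$ *oriented* if $\mathcal A[\{0,1\}]$ is not preserved by Boolean negation. If $\mathcal A$ is oriented, the *admissible* maps are the monotone maps from subsets of $\mathbb Q$ to $\mathbb Q$. Otherwise all such maps are admissible. Admissible maps are closed under composition, and an admissible map on a nonempty finite set extends to one on $\mathbb Q$ with the same range.

A *Boolean image* of a tuple $t$ is a tuple $u(t)$, where $u\colon\mathbb Q\to\{0,1\}$ is admissible. We write $\chi_a$ for the indicator function of $\{a\}$.

*Throughout this subsection, $\mathcal A$ has a good retract of size $m\ge2$.* Let $\rho$ be the endomorphism in Definition 17, and let $c$ be the cyclic polymorphism, of arity $p$. Our aim is to show that tuples with at most $m$ distinct entries are controlled by their Boolean images.

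**Lemma 19.**

1. *Every endomorphism of $\mathcal A$ is admissible.*
2. *If $\mathcal A$ is oriented, then $\mathcal A[\{0,1\}]$ is preserved by $\wedge$ or by $\vee$. Otherwise it is preserved by $\oplus$.*
3. *Every admissible map $\mathbb Q\to\{0,1\}$ is an endomorphism of $\mathcal A$.*

*Proof.* Among the non-constant endomorphisms with finite range, which include $\rho$, choose $e$ with a smallest range $U$. Pick $a\ne b$ with $e(a)=e(b)$, and $a'$ with $e(a')\ne e(a)$. If $|U|\ge3$, some order automorphism $\alpha$ has $a,b,a'\in\alpha(U)$. Then $e\alpha e$ is non-constant and has a smaller range. Hence $|U|=2$.

Composing with order automorphisms on both sides, we may assume that $U=\{0,1\}$ and $e(0)\ne e(1)$. Then $\theta=e^2$ is an endomorphism $\mathbb Q\to\{0,1\}$ that fixes $0$ and $1$. If an order automorphism $\alpha$ moves $0$ and $1$ into the same fibre of $\theta$, then $\theta\alpha\theta$ is constant. So all constant maps are endomorphisms.

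(1) Suppose that an endomorphism $g$ has $g(a)>g(b)$ for some $a<b$. Choose order automorphisms with $\alpha(0,1)=(a,b)$ and $\beta(g(b),g(a))=(0,1)$. Then $\theta\beta g\alpha$ acts as negation on $\{0,1\}$, so $\mathcal A$ is not oriented.

(2) The restriction of $\theta\circ c$ is an idempotent cyclic polymorphism of $\mathcal A[\{0,1\}]$, so Theorem 3 applies. Together with the constants, majority generates $\wedge$, while $x\oplus y\oplus z$ generates both $\oplus$ and negation. This proves the oriented case. In the other case, note that negation together with $\wedge$ or $\vee$ generates $\oplus$.

(3) It suffices to realise each admissible map $F\to\{0,1\}$, for finite $F$, by an endomorphism. If $\mathcal A$ is oriented, then $\theta$ is monotone by (1). So $\theta$ is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and we precompose it with a suitable order automorphism.

Otherwise, the endomorphisms $\mathbb Q\to\{0,1\}$ are closed under pointwise $\oplus$ by (2). For $a\in F$, choose order automorphisms $\alpha_0,\alpha_1$ that agree on $F\setminus\{a\}$ and satisfy $\alpha_i(a)=i$. Then $\theta\alpha_0\oplus\theta\alpha_1$ equals $\chi_a$ on $F$. Sums of these maps give all maps $F\to\{0,1\}$. ∎

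Part 1 of the next lemma is the classical argument of Yablonskii used in proofs of Słupecki's theorem (see [15]). Part 2 is the monotone counterpart that we need.

**Lemma 20** $(\star)$. *Let $m\ge3$. There are $x,y,z\in D_m^p$ such that $c(x)<c(y)<c(z)$ and $|\{x_i,y_i,z_i\}|\le2$ for every $i$. Moreover:*

1. *If $\mathcal A$ is not oriented, then $\mathcal A[\{0,1\}]$ is preserved by all Boolean operations.*
2. *If $\mathcal A$ is oriented, the tuples can be chosen in $D_3^p$, with $x\le y\le z$ coordinatewise and with $c$-values $0,1,2$.*

**Lemma 21.** *Let $R\in\mathcal A$ and $\|t\|\le m$. Then $t\in R$ if and only if all Boolean images of $t$ are in $R$.*

*Proof.* Necessity is Lemma 19(3). For sufficiency, we use induction on $q=\|t\|$. If $q\le2$, then $t$ has the same order type as one of its Boolean images.

Let $q\ge3$. We may assume that the entries of $t$ form the set $D_q$. To the tuples $x,y,z$ of Lemma 20, add $q-3$ constant tuples with distinct values from $D_m\setminus\{c(x),c(y),c(z)\}$. Since $c$ is idempotent, we can list the resulting tuples as $w^0,\dots,w^{q-1}$ with
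$$c(w^0)<\dots<c(w^{q-1}).$$
For $1\le i\le p$, define $u_i\colon D_q\to D_m$ by $u_i(j)=w^j_i$. No $u_i$ is injective. If $\mathcal A$ is oriented, then $w^0\le\dots\le w^{q-1}$, so each $u_i$ is monotone. In either case each $u_i$ is admissible.

Thus $\|u_i(t)\|<q$, and every Boolean image of $u_i(t)$ is a Boolean image of $t$. By induction, $u_i(t)\in R$ for all $i$. Hence $c(u_1(t),\dots,u_p(t))\in R$. This tuple arises from $t$ by the strictly increasing map $j\mapsto c(w^j)$, so $t\in R$. ∎

We now name the operations that appear in the classification. For $n\ge1$, let
$$\rho_n(x)=\max\bigl(0,\min(n-1,\lfloor x\rfloor)\bigr),\qquad {\min}_n=\rho_n\circ\min,\qquad {\max}_n=\rho_n\circ\max,$$
and let $\mathrm{xor}(x,y,z)=\rho_2(x)\oplus\rho_2(y)\oplus\rho_2(z)$. Consider the following condition.

> $(\mathrm C_n)$ The language $\mathcal A$ is preserved by ${\min}_n$ or by ${\max}_n$, or $n=2$ and it is preserved by $\mathrm{xor}$.

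Condition $(\mathrm C_1)$ says that $\mathcal A$ has a constant endomorphism. Each operation in $(\mathrm C_n)$ has diagonal $\rho_n$, and is idempotent and cyclic on $D_n$. So any language satisfying $(\mathrm C_n)$ has a good retract of size $n$. The next lemma gives the converse.

**Lemma 22.** *Every admissible map $\mathbb Q\to\mathbb Q$ with at most $m$ values is an endomorphism of $\mathcal A$, and $(\mathrm C_n)$ holds for all $1\le n\le m$.*

*Proof.* Let $g$ be such a map, and let $t\in R\in\mathcal A$. Every Boolean image of $g(t)$ is a Boolean image of $t$, and so lies in $R$. Lemma 21 gives $g(t)\in R$. In particular, $(\mathrm C_1)$ holds. Now let $2\le n\le m$ and $s,t\in R$.

Suppose that $\mathcal A$ is oriented and $\mathcal A[\{0,1\}]$ is preserved by $\wedge$. For monotone $u\colon\mathbb Q\to\{0,1\}$ we have
$$u({\min}_n(s,t))=u\rho_n(s)\wedge u\rho_n(t)\in R.$$
Lemma 21 gives ${\min}_n(s,t)\in R$. The case of $\vee$ and ${\max}_n$ is the same.

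Suppose that $\mathcal A$ is not oriented. By Lemma 19, $\mathrm{xor}$ preserves $\mathcal A$, which settles $n=2$. Let $n\ge3$. Every Boolean image of ${\min}_n(s,t)$ is obtained by applying a Boolean operation to the tuples $\chi_a(s)$ and $\chi_a(t)$, where $a$ ranges over the entries of $s$ and $t$. These tuples lie in $R$, so the image lies in $R$ by Lemma 20(1). Lemma 21 again gives ${\min}_n(s,t)\in R$. ∎

### 6.3 Classification of Temporal Languages

We drop the standing assumption of Section 6.2 and begin with constants.

**Theorem 23.** *Let $\mathcal A$ be temporal and $n\ge1$. If $\mathcal A$ is order-tractable or satisfies $(\mathrm C_n)$, then $\mathrm{CSP}(\mathcal A_n^+)$ is in P. Otherwise it is NP-complete.*

*Proof.* Membership in NP follows by guessing the order type of a solution together with the constants.

If $\mathcal A$ is order-tractable, replace the constants by variables $z_0<\dots<z_{n-1}$ and apply Theorem 4 to $\mathcal A\cup\{<\}$. If $(\mathrm C_n)$ holds, then $\rho_n$ is an endomorphism of $\mathcal A_n^+$, so it suffices to solve $\mathrm{CSP}(\mathcal A_n^+[D_n])$. This language is preserved by the minimum, the maximum or the Boolean sum of any odd number of arguments. Theorem 2 gives tractability.

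Conversely, suppose that $\mathcal A$ is not order-tractable and $\mathrm{CSP}(\mathcal A_n^+)$ is not NP-hard. Lemmas 14, 16 and 18 give a good retract of size $m\ge n$. If $m=1$, then $n=1$ and $(\mathrm C_1)$ holds. Otherwise $(\mathrm C_n)$ holds by Lemma 22. ∎

Define the *capacity* $\kappa=\kappa(\mathcal A)$ to be $\infty$ if $\mathcal A$ is order-tractable. Otherwise let it be the largest $n$ for which $(\mathrm C_n)$ holds, or $0$ if there is none.

To see that a largest $n$ exists, let $r\ge3$ bound the arities in $\mathcal A$. Suppose that ${\min}_n$ preserves $\mathcal A$ for some $n\ge r$. For $s,t\in R\in\mathcal A$, choose an order automorphism $\alpha$ moving the entries of $\min(s,t)$ into $D_n$. Then $\alpha(\min(s,t))={\min}_n(\alpha(s),\alpha(t))\in R$. So $\min$ preserves $\mathcal A$, and the same argument applies to $\max$. Therefore
$$\kappa\in\{0,1,\dots,r-1,\infty\}.$$
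By Lemma 22 and Theorem 23, $\mathrm{CSP}(\mathcal A_n^+)$ is in P for $1\le n\le\kappa$ and NP-complete for $n>\kappa$. By Theorem 4, $\mathrm{CSP}(\mathcal A)$ itself is in P if $\kappa\ge1$ and NP-complete if $\kappa=0$.

If $\kappa=\infty$, let $\mathrm{Safe}(\mathcal A)=\{\mathrm{id}\}$. Otherwise, let $\mathrm{Safe}(\mathcal A)$ consist of the admissible maps $\mathbb Q\to\mathbb Q$ with at most $\kappa$ values. This set depends only on $\kappa$ and on whether $\mathcal A$ is oriented.

**Theorem 24.** *Let $\mathcal A$ be temporal, let $\mathcal B$ be any language over $\mathbb Q$, and let $k\ge0$. If $\mathrm{Safe}(\mathcal A)$ is $k$-compatible with $\mathcal B$, then $\mathrm{CSP}_{\le k}(\mathcal A\cup\mathcal B)$ is in P. Otherwise it is NP-complete.*

*Proof.* Theorem 8(2) gives membership in NP, and membership in P if $\kappa=\infty$. If $\kappa=0$, there are no safe maps and $\mathrm{CSP}(\mathcal A)$ is already NP-hard.

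Let $1\le\kappa<\infty$. Then all safe maps are endomorphisms, and
$$\text{if } s\preceq t \text{ and } \|t\|\le\kappa, \text{ then } t=u(s)\text{ for some safe }u. \tag{1}$$
Both claims are clear for $\kappa=1$. For $\kappa\ge2$ they follow from Lemmas 22 and 19(1), applied with $m=\kappa$.

Assume compatibility, and let $t$ be maximal in a product $\Pi$ of at most $k$ relations of $\mathcal B$. Some safe $u$ has $u(t)\in\Pi$. Maximality gives $u(t)\preceq t$, so $\|t\|\le\|u(t)\|\le\kappa$. Thus $\mathrm{CSP}(\mathcal A_t^+)$ is in P for every $k$-critical $t$, and Theorem 8(2) applies.

If compatibility fails, some such product $\Pi$ contains a tuple $s$ that no safe map sends into $\Pi$. Let $t\succeq s$ be maximal in $\Pi$. By (1), $\|t\|>\kappa$. So $\mathrm{CSP}(\mathcal A_t^+)$ is NP-hard, and Theorem 8(1) applies. ∎

The parameterized classification follows. Its algorithm uses the branching idea of [14, Section 4.2].

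**Theorem 25.** *Let $\mathcal A$ be temporal, with arities at most $r$, where $r\ge3$.*

1. *If $\mathrm{CSP}(\mathcal B\cup\{<\})$ is decidable, then $\mathrm{CSP}_\le(\mathcal A\cup\mathcal B)$ is FPT or pNP-hard.*
2. *Let $\mathcal B$ be temporal. The problem is FPT if $\mathcal A$ is order-tractable or $\mathcal A\cup\mathcal B$ has a constant endomorphism. Otherwise $\tau(\mathcal A,\mathcal B)\le\binom{\kappa+1}2\le\binom r2$.*

*Proof.* (1) Suppose that the problem is not pNP-hard. Then $\mathrm{Safe}(\mathcal A)$ is $k$-compatible with $\mathcal B$ for all $k$, and $\kappa\ge1$. Let $\mathbf x$ list the $O(k)$ variables that occur in alien constraints. Enumerate the order types of $\mathbf x$ with at most $\kappa$ distinct values, and make two tests for each.

First, test whether the alien constraints have a solution of this order type. This takes time bounded by a computable function of $k$. Second, test whether the base constraints have a solution in which $\mathbf x$ has this order type. This is an instance of $\mathrm{CSP}(\mathcal A\cup\{<\})$ if $\kappa=\infty$, and of $\mathrm{CSP}(\mathcal A_\kappa^+)$ otherwise. Accept if both tests succeed for some order type.

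If they do, an order automorphism applied to the base solution makes the two solutions agree on $\mathbf x$. Conversely, a solution $h$ determines at most $k$ facts of $\mathcal B$. If a safe map $u$ respects them, then $u\circ h$ is a solution with at most $\kappa$ values.

(2) In the two stated cases, some safe map is an endomorphism of $\mathcal B$, so the algorithm applies. Assume that neither case holds. If $\kappa=0$, then $\tau=0$. Otherwise $\mathcal A$ has a constant endomorphism, so some nonempty $S\in\mathcal B$ contains no constant tuple.

Let $w\ge2$ be the minimum of $\|t\|$ over $t\in S$. For each pair $i<j$ in $D_{\kappa+1}$, choose $t^{ij}\in S$ with exactly $w$ distinct entries, among them $i$ and $j$. By the minimality of $w$, a map respecting $(S,t^{ij})$ separates $i$ from $j$. A map respecting all these $\binom{\kappa+1}2$ facts therefore has more than $\kappa$ values, and is not safe. ∎

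**Example 26.** For $r\ge3$, let $\mathcal A=\{N_r\}$, where $N_r=\{t\in\mathbb Q^r:\|t\|<r\}$. This language is not oriented and satisfies $(\mathrm C_{r-1})$. It has no good retract of size at least $r$, since Lemma 21 would then put $(0,\dots,r-1)$ in $N_r$. As $\rho_r$ is an endomorphism, Lemma 18 shows that $\mathrm{CSP}(\mathcal A_r^+)$ is NP-hard. So $\kappa=r-1$.

For $\mathcal B=\{\ne\}$, $k$-compatibility says that every graph with at most $k$ edges is $(r-1)$-colourable. This holds exactly when $k<\binom r2$. Hence the bound in Theorem 25 is attained.

We finish with the problems of Section 3. A *parity relation* is a relation defined by a conjunction of conditions of the form "every value occurs an even number of times among the $x_i$ with $i\in S$", for index sets $S$.

**Theorem 27.** *Let $\mathcal A$ be temporal. If $\mathcal A$ is order-tractable or consists of parity relations, then $\mathrm{Redundant}(\mathcal A)$, $\mathrm{Impl}(\mathcal A)$ and $\mathrm{Equiv}(\mathcal A)$ are in P. Otherwise they are coNP-complete.*

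*Proof.* By Lemma 6 and Theorem 24, we may assume that $\mathcal A$ is not order-tractable. We must then show that $\mathrm{Safe}(\mathcal A)$ is $1$-compatible with $\bar{\mathcal A}$ exactly when $\mathcal A$ consists of parity relations.

Parity relations are preserved by all unary maps and by $\mathrm{xor}$. So a language of parity relations is not oriented, has $\kappa\ge2$, and every $\chi_a$ is safe for it. If $t\notin R$, then some value $a$ occurs an odd number of times on one of the index sets defining $R$. Then $\chi_a(t)\notin R$, which proves compatibility.

Conversely, assume compatibility. Then $\kappa\ge1$. If $\kappa=1$, every relation that is not full misses a constant tuple, and hence is empty. Then $\min$ preserves $\mathcal A$, a contradiction. So $\kappa\ge2$, and Section 6.2 applies with $m=\kappa$.

If $t\notin R$, then $u(t)\notin R$ for some safe $u$. By Lemma 21, some Boolean image of $u(t)$, and hence of $t$, is not in $R$. Together with Lemma 19(3), this shows for *every* tuple $t$ that
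$$t\in R\iff\text{all Boolean images of }t\text{ are in }R. \tag{2}$$

For monotone $u\colon\mathbb Q\to\{0,1\}$ we have $u(\min(s,t))=u(s)\wedge u(t)$, and dually for $\max$. If $\mathcal A$ were oriented, (2) and Lemma 19(2) would make it invariant under $\min$ or $\max$. Hence $\mathcal A$ is not oriented.

For nonempty $R$, the Boolean tuples in $R$ therefore form a linear space $L$ over $\mathrm{GF}(2)$, defined by equations $\sum_{i\in S}x_i=0$. Every Boolean image of $t$ is a sum of tuples $\chi_a(t)$. By (2), $t\in R$ if and only if $\chi_a(t)\in L$ for all $a$. This says that $R$ is a parity relation. The empty relation is one too, as we may take $|S|=1$. ∎

The parity case is a real exception. Let $\mathcal A$ consist of the 4-ary relation "every value occurs an even number of times". It is preserved by $\rho_3$ and is not oriented, but its Boolean restriction is not preserved by $\wedge$. By Lemmas 18 and 20(1), $\mathrm{CSP}(\mathcal A_3^+)$ is NP-hard. So $\mathcal A$ is not order-tractable, although its equivalence problem is in P.

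## 7 Discussion

Theorems 10 and 24 determine the complexity for every number of alien constraints over finite-domain and temporal base languages. They make no assumption about the alien relations. In particular, they cover an equality or temporal base language combined with finite-domain alien constraints, another direction suggested in [14].

For other $\omega$-categorical languages, Theorem 8 reduces the question for fixed $k$ to ordinary CSPs with constants. It gives no control over the exponent of the running time as $k$ grows. We do not know whether polynomial-time solvability for every $k$ implies fixed-parameter tractability for all first-order reducts of finitely bounded homogeneous structures.

Over finite domains, the exact value of the largest finite threshold remains open between the bounds of Theorem 12 and Proposition 13. Our methods also require finite languages. They do not address alien constraints of unbounded arity, such as the modular equations discussed in [14].

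## Appendix

### A Proof of Lemma 6

The instance $(V,C_1)$ implies $(V,C_2)$ exactly when $C_1\cup\{\bar R(\mathbf x)\}$ is unsatisfiable for every $R(\mathbf x)\in C_2$. Equivalence consists of two implications, and redundancy of one. This gives both upper bounds.

Suppose that the alien problem is NP-hard. Then some complement $\bar R$ is nonempty. By adding a constraint over it on fresh variables if necessary, we may assume that the input has exactly one alien constraint. Write the input as $C\cup\{\bar R(\mathbf x)\}$.

If $R(\mathbf x)\notin C$, the input is unsatisfiable exactly when $R(\mathbf x)$ is redundant in $C\cup\{R(\mathbf x)\}$. This holds exactly when $C$ implies $C\cup\{R(\mathbf x)\}$, and exactly when the two are equivalent. If $R(\mathbf x)\in C$, the input is unsatisfiable and we output a fixed yes-instance. One exists, since otherwise the alien problem would be in P. ∎

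### B Proof of Proposition 13

Let $D$ be the disjoint union of $\{x_1,\dots,x_a\}$ and a set $Y$ of size $b$. Put $\mathbf x=(x_1,\dots,x_a)$. Define $\mathcal A=\{S\}$ and $\mathcal B=\{R_{\mathbf y}:\mathbf y\in Y^a\}$ by
$$S=Y^4\cup\{(x_1,x_1,x_2,x_2),\,(x_1,x_2,x_1,x_2),\,(x_1,x_2,x_2,x_1)\},$$
$$R_{\mathbf y}=\{\mathbf x\}\cup(Y^a\setminus\{\mathbf y\}).$$

Every map $u\colon D\to Y$ is safe. Indeed, define a $p$-ary operation by $f(v,\dots,v)=u(v)$, and let $f$ take a fixed value in $Y$ on all other tuples. This operation is cyclic, and it preserves $S$ because $Y^4\subseteq S$.

A set of fewer than $b^a$ facts omits some relation $R_{\mathbf y}$. The map that fixes $Y$ pointwise and sends $\mathbf x$ to $\mathbf y$ preserves all other relations of $\mathcal B$. By Theorem 10, $\tau\ge b^a$.

On the other hand, the $b^a$ constraints $R_{\mathbf y}(z_1,\dots,z_a)$ force $z_1=x_1$. The constraint $S(z_1,v_1,v_2,v_3)$ then says that one of $v_1,v_2,v_3$ equals $x_1$ and the other two equal $x_2$. This encodes positive 1-in-3-SAT, so $\tau=b^a$.

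For the last claim, take $b=\lceil d/\log d\rceil$ and $a=d-b$, and use Theorem 12 for the upper bound. ∎

### C Proof of Lemma 15

Let $\mathcal F$ be the family of restrictions of injective endomorphisms to finite sets. Let $g$ be an injective endomorphism and let $F$ be finite. Choose an order automorphism $\beta$ with $\beta(g(F))=F$. Then $\beta g$ permutes $F$, so $(\beta g)^q$ fixes $F$ pointwise for some $q\ge1$. The injective endomorphism $(\beta g)^{q-1}\beta$ inverts $g$ on $F$. Thus $\mathcal F$ is closed under inverses.

Every member of $\mathcal F$ extends, within $\mathcal F$, to any additional point of the domain. By taking inverses, the same holds for the range. A back-and-forth construction therefore extends it to a permutation of $\mathbb Q$ that is the union of a chain in $\mathcal F$. This permutation and its inverse both preserve $\mathcal A$. ∎

### D Proof of Lemma 20

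**The language is not oriented.** View $c$ as a matrix, with rows indexed by the first argument and columns by the remaining arguments. It takes $m\ge3$ values. Since $c$ is cyclic and non-constant, it depends on every argument. So the matrix has a non-constant row and a non-constant column.

We find a $2\times2$ submatrix with at least three values. Fix a non-constant column $\mathbf v$, and let $W$ be its set of values.

- If some $c(a,\mathbf w)$ is not in $W$, choose $b$ with $c(b,\mathbf v)\ne c(a,\mathbf v)$.
- Otherwise $|W|\ge3$. Choose a non-constant row $a$ and a column $\mathbf w$ with $c(a,\mathbf w)\ne c(a,\mathbf v)$. Then choose $b$ such that $c(b,\mathbf v)$ differs from both values.

In either case $c(a,\mathbf v)$, $c(a,\mathbf w)$ and $c(b,\mathbf v)$ are distinct. The three argument tuples, sorted by their $c$-values, serve as $x,y,z$.

Some value $\ell$ occurs exactly once among the four entries of the submatrix on $\{a,b\}\times\{\mathbf v,\mathbf w\}$. Define $g_1,\dots,g_p\colon\{0,1\}\to D_m$ by $g_1(0)=a$, $g_1(1)=b$, $(g_2,\dots,g_p)(0)=\mathbf v$ and $(g_2,\dots,g_p)(1)=\mathbf w$. By Lemma 19(3) and invariance under order automorphisms, each $g_i$ extends to an endomorphism of $\mathcal A$, and $\chi_\ell$ is an endomorphism. Hence
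$$(\xi,\eta)\mapsto\chi_\ell\bigl(c(g_1(\xi),g_2(\eta),\dots,g_p(\eta))\bigr)$$
preserves $\mathcal A[\{0,1\}]$. This operation takes the value $1$ exactly once. Together with negation it generates $\wedge$, and so all Boolean operations.

**The language is oriented.** All constant maps are endomorphisms. So each map $v\mapsto c(a_1,\dots,\rho(v),\dots,a_p)$, with the other arguments fixed in $D_m$, is an endomorphism. By Lemma 19(1), $c$ is monotone in each argument. Being idempotent, it maps $D_3^p$ into $D_3$.

Suppose that no triple as in part 2 exists. Write $\mathbf 0,\mathbf 1,\mathbf 2$ for the constant tuples. For $X\subseteq\{1,\dots,p\}$, let $[a,b]_X$ be the tuple with $b$ on $X$ and $a$ elsewhere. Two observations follow.

(i) We have $c([0,2]_X)\ne1$. Otherwise $(\mathbf 0,[0,2]_X,\mathbf 2)$ would be a suitable triple.

(ii) We cannot have both $c([0,1]_X)=0$ and $c([1,2]_X)=2$. Otherwise $([0,1]_X,\mathbf 1,[1,2]_X)$ would be a suitable triple.

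Call $X$ *large* if $c([0,2]_X)=2$. If $X$ is large, then $c([1,2]_X)=2$ by monotonicity, so $c([0,1]_X)=1$ by (ii). If $X$ is not large, then $c([0,2]_X)=0$ by (i). Hence $c([0,1]_X)=0$, and $c([1,2]_X)=1$ by (ii).

The full index set is large and the empty set is not. Take a minimal large set $X$ and some $i\in X$. Let $y$ be $2$ on $X\setminus\{i\}$, $1$ at $i$, and $0$ elsewhere. Then
$$1=c([0,1]_X)\le c(y)\le c([1,2]_{X\setminus\{i\}})=1.$$

*Case 1: $X$ contains some $j\ne i$.* Obtain $x$ from $y$ by lowering coordinate $j$ to $0$, and $z$ by raising coordinate $i$ to $2$. Then $c(x)\le c([0,2]_{X\setminus\{j\}})=0$ and $c(z)=c([0,2]_X)=2$.

*Case 2: $X=\{i\}$.* Choose any $j\ne i$. Since $c$ is cyclic, $\{j\}$ is large. Obtain $x=\mathbf 0$ from $y$ by lowering coordinate $i$, and $z$ by raising coordinate $j$ to $2$. Then $c(x)=0$ and $c(z)\ge c([0,2]_{\{j\}})=2$.

In both cases $x\le y\le z$, and the $c$-values are $0,1,2$. Each of $x$ and $z$ differs from $y$ in a single coordinate, and these two coordinates are different. So $(x,y,z)$ is a suitable triple, a contradiction. ∎
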